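\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{introrem}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cY}{\mathcal Y}
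\newcommand{\bZ}{\mathbf Z}\newcommand{\LL}{\mathbb L}\newcommand{\mx}{\mathfrak m}
\newcommand{\syn}{\mathrm{syn}}\newcommand{\dR}{\mathrm{dR}}
\newcommand{\CHop}{\mathrm{CH}_{\mathrm{op}}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\ob}{ob}

\begin{document}
\title[Special cycles at bad primes]{Special cycles on Shimura varieties at primes of bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Madapusi constructed special cycle classes, satisfying linear invariance and the product formula, on smooth integral models of Shimura varieties of Hodge type. I construct such classes across all primes, with no condition on the level or on ramification, for a class of representations that also includes the basic examples of abelian and pre-abelian type. The classes live on a modification of a given normal model. One modification serves for all Fourier coefficients in all genera, and it is trivial at the good primes. An example with Iwahori level shows that the modification cannot be omitted.
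\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article extends the theory of special cycle classes on integral models of Shimura varieties to the primes of bad reduction, and beyond Shimura data of Hodge type. Both extensions are among the problems left open by Madapusi in \cite{Mad}.

\subsection{The classes in the generic fiber}
Let $(G,X)$ be a Shimura datum and let $K\subset G(\mathbb A_f)$ be a neat level. Following \cite{Mad}, fix a semisimple $\Q$-algebra $D$ with a positive involution $\iota$, and a representation $W$ of $G$ with a commuting action of $D$ and an invariant $\iota$-Hermitian form $\Phi$. Each point of $X$ is required to give $W$ a Hodge structure of type $(-1,1),(0,0),(1,-1)$, polarized by $\Trd\circ\,\Phi$. Write $\gr^{-1}W$ for the corresponding quotient of the de Rham bundle on $\Sh_K$, and $d_+$ for its rank.

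A \textbf{coset} of genus $n$ is a $K$-invariant subset $c=\mu+U\subset W(\mathbb A_f)^n$, where $U$ is a $K$-stable $\widehat\Z$-lattice. Let $T$ be a positive semi-definite Hermitian $n\times n$ matrix over $D$. The tuples of Hodge classes in $c$ with Gram matrix $T$ form a finite unramified scheme over $\Sh_K$. It has a virtual class
\[
C(T,c)\in \mathrm{CH}^{nd_+}(\Sh_K)_\Q,
\]
with obstruction bundle $\gr^{-1}W^n$. In the orthogonal and unitary cases this is Kudla's corrected class for the characteristic function of $c$. For $g\in\GL_n(D)$, write $g\cdot T$ for the Gram matrix of $g\underline w$, where $\underline w$ has Gram matrix $T$.

\subsection{Cycle classes at all primes: The main theorem}
The only hypothesis on $(G,X,W)$ is the following.

\begin{assumption}\label{assump}
Over some finite \'etale cover of $\Sh_K$ there are abelian schemes $\cA,\cB$ and an embedding $W\subset\Hom(H_1\cA,H_1\cB)$ of variations of Hodge structures, compatible with \'etale realizations.
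\end{assumption}

It holds in the following cases (Lemma~\ref{lem:real}):
\begin{enumerate}[label=(\alph*)]
\item $(G,X)$ is of Hodge type, and $W\subset\Hom(H_1,H_2)$ with $H_1,H_2$ of Siegel type. This is the hypothesis of \cite{Mad}.
\item There are maps of Shimura data $(G,X)\to(G_0,X_0)\leftarrow(G_1,X_1)$, the second being an isomorphism on adjoint data, such that $W$ comes from $G_0$ and satisfies (a) as a representation of $G_1$.
\end{enumerate}
Case (b) contains the adjoint representation of every datum of pre-abelian type. It also contains the standard representations of the special orthogonal and unitary Shimura data over totally real fields.

By the same lemma, $\cA$ and $\cB$ can be chosen over $\Sh_K$ itself, and we fix such a choice. A \textbf{model} is a normal flat quasi-projective $\Z$-scheme $\cS$ with generic fiber $\Sh_K$, such that $\cA$ and $\cB$ extend to abelian schemes over a finite cover of $\cS$. No prime needs to be inverted. In case (a), for instance, one can normalize a coarse Siegel moduli scheme over $\Z$ in $\Sh_K$, for any $K$. A \textbf{modification} is a projective morphism of models that is the identity on $\Sh_K$.

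Models are singular in general, so we use the operational Chow ring $\CHop^*$ with rational coefficients. On a regular model it maps to the usual Chow ring by a ring homomorphism; see \eqref{subsec:descent}.

Call $p$ \textbf{good} for a coset $c$ if $K_p=\cG(\Z_p)$ with $\cG$ reductive, if $\cS$ is at $p$ the integral canonical model of \cite{Kis,MY}, and if the group scheme $\cG$ preserves $c_p$. For a set $\Sigma$ of cosets, let $\langle\Sigma\rangle$ be its closure under Cartesian products and the actions of the groups $\GL_n(D)$.

\begin{introthm}\label{thmA}
Suppose that Assumption~\ref{assump} holds. Let $\cS$ be any model, and let $\Sigma$ be any finite set of cosets. Then there are a modification $\cS'\to\cS$ and, for all $c\in\langle\Sigma\rangle$ of genus $n$ and all $T$, natural classes
\[
\cC(T,c)\in\CHop^{nd_+}(\cS')
\]
with the following properties.
\begin{enumerate}
\item (Generic fiber) $\cC(T,c)$ restricts to $C(T,c)$.
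\item (Linear invariance) $\cC(g\cdot T,gc)=\cC(T,c)$ for $g\in\GL_n(D)$.
\item (Product formula) We have
\[
\cC(T_1,c_1)\cdot\cC(T_2,c_2)=\sum_{T=\left(\begin{smallmatrix}T_1&*\\ *&T_2\end{smallmatrix}\right)}\cC(T,c_1\times c_2).
\]
\item (Additivity) Suppose that $c$ is the disjoint union of $N$ cosets $c_i\in\langle\Sigma\rangle$ of a single lattice. Then $\cC(T,c)=\sum_i\cC(T,c_i)$ after inverting those primes dividing $N$ that are not good for all the $c_i$.
\item (Functoriality) $\cC(T,c)$ does not depend on $\Sigma$, and is compatible with pullback to further modifications and to models of smaller level.
\item (Good primes) $\cS'\to\cS$ is an isomorphism over every prime that is good for all $c\in\Sigma$.
\end{enumerate}
\end{introthm}

One would prefer to take $\cS'=\cS$ at least for the canonical models of parahoric level. No construction can achieve this.

\begin{introthm}\label{thmB}
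There is an example of type (a), with Iwahori level at $p$ and $n=d_+=1$, in which some $C(T,c)$ is not the restriction of any operational Chow class on the canonical model.
\end{introthm}

\begin{introrem}
Here is how this relates to earlier work.
\begin{enumerate}[label=(\Alph*)]
\item The main theorem of \cite{Mad} treats case (a) after inverting all primes at which $K$ is not hyperspecial. It is phrased in terms of Schwartz functions, but its classes are also defined on cosets and then extended by additivity. Proposition~\ref{prop:compare} compares the two constructions. That paper anticipates an extension to certain resolutions of parahoric models; here the level is arbitrary.
\item X.~Li \cite{Li} constructs special endomorphisms and special cycles on parahoric models of abelian type whose local model is smooth, and applies them to orthogonal groups over totally real fields.
\item On singular models, or on their resolutions, the results I know concern $d_+=1$ and particular levels. See Howard \cite{How}, Howard--Madapusi \cite{HM}, Cho--He--Zhang \cite{CHZ}, He--Luo--Shi \cite{HLS} and He--Zhang--Zhu \cite{HZZ}.
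\item The main outside input is the representability theorem of Gardner and Madapusi \cite{GM}, who already point to its use for the cycles of \cite{Mad}.
\end{enumerate}
\end{introrem}

\subsection{Construction of the cycles: the local story}
At a bad prime, a lattice $L\subset W$ need not have a crystalline realization over $\cS$. It does have a Breuil--Kisin--Fargues module at every $\overline\Z_p$-point. I turn this module into a two-term perfect $F$-gauge $\cM(L)$, whose sections have an obstruction space of rank exactly $d_+$. A special quasi-homomorphism is declared to lie in $L$ modulo $a\in\overline\Z_p$ if its syntomic realization over $\overline\Z_p/a$ is a section of $\cM(L)$. This prescribes how the cycle meets every $\overline\Z_p$-point. Linear invariance and the product formula can then be checked one point at a time.

\subsection{Construction of the cycles: the global story}
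The real work is to show that an algebraic cycle realizes this prescription. Following Bhatt \cite{Bha20}, we pass to the absolute integral closure of the model, whose $p$-completion is perfectoid. After a blow-up, the $F$-gauges $\cM(L)$ form a family there. This step combines a Demazure-type chain of lattices, as in \cite{BS17}, with a blow-up like the one that Pilloni and Stroh \cite{PS} use for the Hodge--Tate map. The theorem of \cite{GM} then gives a formal cycle, which is glued to the generic fiber as in \cite{Mad}. It descends to a finite cover of the model, and its class descends to the model itself.

\subsection{What is not proved}
I have not removed Assumption~\ref{assump}, so nothing is said about exceptional Shimura data. I do not claim additivity at a bad prime dividing the index; at such a prime the classes are attached to cosets, not to Schwartz functions. The modularity conjecture of \cite{Mad} is not addressed.

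\subsection{Structure of the paper}
Section~\ref{sec:special} concerns special homomorphisms and lists the inputs from $p$-adic Hodge theory. Section~\ref{sec:gauge} constructs $\cM(L)$ and the modification. Section~\ref{sec:cycles} constructs the cycles, and Section~\ref{sec:classes} proves the two theorems. The appendix contains the intersection theory.

\section*{Notation and other conventions}

For a prime $p$, let $O$ be the ring of integers of $\mathbb C_p$, with maximal ideal $\mx$ and residue field $k$. The letter $a$ denotes a nonzero element of $\mx$.

Let $\cY$ be a normal integral scheme, flat and of finite type over $\Z$. A \textbf{finite cover} of $\cY$ is its normalization in a finite extension of its function field, and $\cY^+$ is its normalization in an algebraic closure. An \textbf{arc} is a point $x\in\cY(\overline\Z_p)$, for any $p$. We write $\bar x\in\cY(k)$ and $x_a\in\cY(O/a)$ for its reductions. By flatness, through every closed point there is an arc whose generic point avoids any given proper closed subset.

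\section{Special homomorphisms}\label{sec:special}

\subsection{}\label{subsec:real}
Let $Y$ be a connected component of $\Sh_K$. We regard $W$ as a variation of Hodge structures together with its \'etale realization on $Y$, and write $D'$ for the endomorphism algebra of this object. A \textbf{realization} of $W$ consists of abelian schemes $\cA,\cB$ over $Y$, an action of $D'$ on $\cB$ by quasi-endomorphisms, and a $D'$-linear embedding
\[
W\subset E=\Hom(H_1\cA,H_1\cB).
\]
In case (a) we take all these data to be $G$-equivariant, with $D'=\End_G(W)$. We freely replace $\cB$ by an isogenous abelian scheme.

A realization also embeds $W^n$ and $W^n\oplus\Q$, using the pairs $(\cA,\cB^n)$ and $(\cA,\cB^n\times\cA)$. Here $\Q$ is spanned by the identity of $\cA$. Every construction below that does not involve $\Phi$ applies to these embeddings as well.

\begin{lemma}\label{lem:real}
Assumption~\ref{assump} holds in cases (a) and (b), and it implies that a realization exists.
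\end{lemma}
\begin{proof}
Case (a) is clear. In case (b) we may shrink $K$ and extend the base field. At neat levels, the Hecke translates of the map $\Sh(G_1)\to\Sh(G_0)$ are finite \'etale, and finitely many of them cover the target. Each of them pulls $W$ back to $W$. Their pullback to $\Sh_K$ is the required cover.

If the assumption holds over $\pi:Y'\to Y$, then
\[
W\subset\pi_*\pi^*W\subset\Hom(\pi_*H_1\cA,\pi_*H_1\cB),
\]
so it holds over $Y$ for the Weil restrictions of $\cA$ and $\cB$. Call the resulting embedding $j$. Now replace $\cB$ by $\Hom_\Q(D',\cB)$, an abelian scheme up to isogeny, and $j$ by $w\mapsto(b\mapsto j(bw))$. This is $D'$-linear.
\end{proof}

\begin{remark}
Suppose that the maps in (b) extend to reductive models over $\Z_p$, and that $K_p$ is the corresponding hyperspecial subgroup. Then the translates can be taken prime to $p$, and the cover extends to a finite cover of the canonical model \cite[\S\S2.2, 3.4]{Kis}. So the canonical model is a model in our sense near $p$, and Theorem~\ref{thmA}(6) applies to it.
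\end{remark}

\subsection{}
Polarize $\cA$ and $\cB$. The Rosati form $(f,f')_0=\mathrm{Tr}(f^\dagger f')$ polarizes $E$. Let $e$ be the orthogonal projector onto $W$. It is an absolute Hodge class \cite{Del} with Galois-invariant \'etale realizations $e_\ell$. Its de Rham realization $e_\dR$ is therefore a horizontal filtered endomorphism defined over $Y$. At points of $Y$ over finite extensions of $\Q_p$, the de Rham comparison isomorphism carries $e_p$ to $e_\dR$, by the theorem of Blasius and Wintenberger \cite[\S5.6]{Moo}.

Fix a model $\cY$ of $Y$, and a finite cover $\cY_0$ over which $\cA$ and $\cB$ extend. Put $E_{\widehat\Z}=\Hom(T\cA,T\cB)$. Let $\cN_E=\mathrm{Lie}\,\cA^\vee\otimes\mathrm{Lie}\,\cB$ be the natural extension of $\gr^{-1}E$ to $\cY_0$.

\subsection{}\label{subsec:inputs}
For an $F$-gauge $\cM$ over a $p$-complete ring $S$, and a $p$-complete animated $S$-algebra $C$, put $\Gamma(\cM)(C)=\tau^{\le0}R\Gamma(C^\syn,\cM)$. We use three known results.

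\smallskip\noindent\textbf{(S1)} \cite[\S8.10]{GM}. \emph{Let $\cM$ be perfect, with Tor amplitude in $[0,\infty)$. Suppose that $\gr^i_{\mathrm{Hdg}}\cM=0$ for $i<-1$, and that $\cN=\gr^{-1}_{\mathrm{Hdg}}\cM$ is a vector bundle. Then each $\Gamma(\cM/p^r)$ is an affine derived formal scheme, finitely presented over $S$, with tangent complex $(\cN/p^r)[-1]$.}

\smallskip
In the limit, $\Gamma(\cM)$ has cotangent complex $\cN^\vee[1]$. For a discrete ring $C$ in which $p$ is nilpotent, $\Gamma(\cM)(C)$ is discrete. It is $p$-torsion free, because $\Gamma(\cM/p)(C)$ is discrete too. A square-zero extension $C'\to C$ with kernel $J$ gives an exact sequence
\begin{equation}\label{eq:ob}
0\to\Gamma(\cM)(C')\to\Gamma(\cM)(C)\xrightarrow{\ \ob\ }\cN\otimes J.
\end{equation}

\smallskip\noindent\textbf{(S2)} \cite{ALB,GM,IKY2}. \emph{Over the $p$-completion of $\cY_0$ there is a vector bundle $F$-gauge $\cE$ with $\Gamma(\cE)(C)=\Hom(\cA_C[p^\infty],\cB_C[p^\infty])$ for discrete $C$. Its filtered de Rham, crystalline and \'etale realizations are the usual ones.}

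\smallskip
We write $f_\syn$ for the section given by a homomorphism $f$. By the last sentence, $\ob(f_\syn)$ is the Grothendieck--Messing obstruction $\ob(f)\in\cN_E\otimes J$. The latter is defined for homomorphisms of abelian schemes over any base \cite[Ch.~V]{Mes}.

\smallskip\noindent\textbf{(S3)} \cite{BS23,GL,IKY1}. \emph{For $F/\Q_p$ finite, \'etale realization is a fully faithful functor from vector bundle $F$-gauges over $O_F$ to lattices in crystalline representations. The de Rham and crystalline realizations compute $D_\dR$ and $D_{\mathrm{cris}}$, compatibly with the usual comparisons for abelian schemes.}

\smallskip
In particular, if $p^Ne_p$ preserves $E_{\Z_p}$, then at every arc $x$ it defines an endomorphism of $\cE_x$ with de Rham realization $p^Ne_\dR$.

\subsection{}
Let $x$ be an arc of residue characteristic $p$, and let $f\in\Hom(\cA_{\bar x},\cB_{\bar x})_\Q$. It has realizations $f_\ell$ for $\ell\ne p$. Its crystalline realization gives $f_\dR\in E_{\dR,x}[1/p]$ through the Berthelot--Ogus isomorphism \cite{BO}. Call $f$ \textbf{special} if $e_\ell f_\ell=f_\ell$ for all $\ell\neq p$ and $e_\dR f_\dR=f_\dR$. Let $V(x)$ be the $\Q$-vector space of special $f$.

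By rigidity, $f$ lifts uniquely to a quasi-homomorphism over $O/a$. So it has a realization $f_\syn\in\Gamma(\cE_x)(O/a)[1/p]$ for every $a$.

\begin{lemma}\label{lem:special}
\begin{enumerate}
\item There is an open and closed subscheme of $\underline{\Hom}(\cA,\cB)$ over $\cY_0$ whose points over $\bar x$, for every arc $x$, are the special homomorphisms. Its complex points are the homomorphisms that lie in $W$.
\item If $f\in V(x)$, then $ef_\syn=f_\syn$ over every $O/a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix a prime $\ell$ and a connected component $H^\circ$ of the Hom scheme. Consider pairs $(x,f)$ with $f\in H^\circ(\bar x)$. Let $(*_\ell)$ be the condition $e_\ell f_\ell=f_\ell$ if $\bar x$ has characteristic different from $\ell$, and the condition $e_\dR f_\dR=f_\dR$ otherwise. It suffices to show that $(*_\ell)$ holds for all such pairs or for none. The condition is clearly constant on each connected component of $H^\circ[1/\ell]$.

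It is also constant on each connected component of $H^\circ_{\mathbb F_\ell}$. Indeed, \'etale locally this scheme is a connected closed subscheme $H_1$ of an affine scheme \'etale over $\cY_0$. The crystalline realization of the universal homomorphism is a section of a convergent isocrystal on $H_1$ \cite{Ogu}. It gives a horizontal section of $E_\dR$ on the tube of $H_1$, whose values at arcs are the $f_\dR$. The tube is connected, because $\cY_0$ is normal and so idempotents on the tube extend to the formal completion \cite[Theorem 7.4.1]{dJ}. Hence the horizontal section $(1-e_\dR)f_\dR$ vanishes either everywhere or nowhere.

Finally, suppose that the closure of a component of $H^\circ[1/\ell]$ meets a component of $H^\circ_{\mathbb F_\ell}$. Then a $\overline\Z_\ell$-point of $H^\circ$ joins the two. At this point both forms of $(*_\ell)$ say that the Betti realization lies in $W$.

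(2) Choose a finite extension $F/\Q_p$ over which $x$, $f$ and the ideal $(a)$ are defined. By (S3), $(1-e)f_\syn$ lies in $\Gamma(\cE_x)(O_F/a)[1/p]$ and vanishes over the residue field. Since $O_F/a$ is Artinian, it vanishes by \eqref{eq:ob}.
\end{proof}

\begin{lemma}\label{lem:gram}
$V(x)$ is a $D$-module with a positive definite Hermitian form compatible with $\Phi$. Gram matrices are locally constant on the scheme of special homomorphisms $\cA\to\cB^n$, and the part $H(T)$ with Gram matrix $T$ is finite and unramified over $\cY_0$.
\end{lemma}
\begin{proof}
The argument is that of \cite[\S7]{Mad}. Write $\Trd\Phi(w,w')=(bw,w')_0$ with $b\in D'$. Both forms are polarizations, so $b$ is self-adjoint with positive eigenvalues. Since $D'$ acts on $\cB$, it preserves $V(x)$, and the same formula defines a $\Q$-valued form on $V(x)$ compatible with $\ell$-adic realizations. It is positive definite because the Rosati form is, and it is the reduced trace of a unique Hermitian form.

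Traces are locally constant, and so Gram matrices are too. Fixing $T$ bounds $(f,f)_0$, and hence the degree of the graph of $f$. So $H(T)$ is of finite type. It is unramified and satisfies the valuative criterion of properness, so it is finite.
\end{proof}

\section{$F$-gauges attached to lattices}\label{sec:gauge}

Fix a prime $p$. The goal of this section is to attach a perfect $F$-gauge to each lattice in $W$, both at arcs and in families.

\subsection{}
A \textbf{chart} is an open subscheme $\Spec R\subset\cY^+$ pulled back from an affine open of a finite cover. Since $R$ is an absolutely integrally closed domain, its $p$-completion $S$ is perfectoid and $p$-torsion free. Choose $\varpi\in S^\flat$ with $\varpi^\sharp=p$. Writing $\mathbb W$ for Witt vectors, put
\[
A=\mathbb W(S^\flat),\qquad \widetilde A=\mathbb W(S^\flat[1/\varpi]),\qquad \xi=p-[\varpi].
\]
Then $A/\xi=S$, the element $\xi$ is a unit in $\widetilde A$, and $A[1/p]\cap\widetilde A=A$. We use the same notation for any $p$-torsion free perfectoid $S$-algebra. An example is $O$, through an arc $R\to\overline\Z_p$.

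\begin{lemma}\label{lem:detect}
An element of $S[1/p]$ (resp.\ $\widetilde A$) lies in $S$ (resp.\ $A$) if it does so at every arc. An element of $S[1/p]$ that vanishes at every arc is zero.
\end{lemma}
\begin{proof}
Let $y\in R$ and $r\in\Z[1/p]_{>0}$, and suppose that $p^r\nmid y$. On a finite cover, $y/p^r$ then has a pole along a component of the special fiber, by normality. An arc through a general closed point of this component has $|y|>|p^r|$, and it lifts to $R$. So $R/p^r\to\prod_x O/p^r$ is injective. This gives the assertions about $S$.

A power of Frobenius identifies $S^\flat/\varpi^r$ with some $R/p^{r'}$. So an element of $S^\flat[1/\varpi]$ that is integral at all arcs lies in $S^\flat$. Apply this to Witt coordinates.
\end{proof}

\subsection{}\label{subsec:rees}
A perfect $F$-gauge over $S$ can be given by a perfect graded complex over $A[u,t]/(ut-\xi)$, together with an isomorphism between its restriction to $\{t\ne0\}$ and the Frobenius twist of its restriction to $\{u\neq0\}$ \cite[\S\S5.5, 6.1]{Bha22}. For $A$-submodules $P,P'$ of an $\widetilde A$-module, put
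\[
\cR(P,P')=\bigoplus_{i\in\Z}(P\cap\xi^iP'),
\]
where $t$ acts by inclusion and $u$ by multiplication by $\xi$. Suppose that $P=\bigoplus_jP_j$ is finite projective and $P'=\bigoplus_j\xi^{-j}P_j$. Then $\cR(P,P')$ is a vector bundle, its two restrictions are $P$ and $P'$, and $\gr^j_{\mathrm{Hdg}}=P_j/\xi$. Every vector bundle has this form.

In particular $\cE_S=\cR(M_E,M'_E)$, with $j\in\{-1,0,1\}$. \'Etale realization gives $M_E\otimes_A\widetilde A=E_{\Z_p}\otimes\widetilde A$, and $M'_E=\varphi^{-1}(M_E)$ inside this module. Put $M^\natural_E=M_E+M'_E$. By (S3) and Lemma~\ref{lem:detect}, $e$ preserves $M_E[1/p]$, and hence $M_E'[1/p]$ and $M_E^\natural[1/p]$. For the same reason it acts as $e_\dR$ on $(M^\natural_E/M'_E)[1/p]=\cN_E\otimes S[1/p]$.

Let $L$ be a $\Z_p$-lattice in $W_p$ or in $E_p$. Define
\begin{equation}\label{eq:M}
M^?(L)=M^?_E[1/p]\cap(L\otimes\widetilde A),\qquad M^?\in\{M,M',M^\natural\}.
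\end{equation}
We drop $L$ when it is clear. We have $M'=\varphi^{-1}(M)$ and $M+M'\subset M^\natural\subset\xi^{-1}M\cap\xi^{-1}M'$. If $L\subset W_p$, then $M^?[1/p]=eM^?_E[1/p]$.

\begin{definition}\label{def:resolved}
The lattice $L$ is \textbf{resolved} over $S$ if:
\begin{enumerate}[label=(\roman*)]
\item $M$ is finite projective over $A$, and $M\otimes_A\widetilde A=L\otimes\widetilde A$;
\item $M^\natural/M\subset\xi^{-1}M/M$ and $M^\natural/M'\subset\xi^{-1}M'/M'$ are direct summands.
\end{enumerate}
It is resolved on $\cY$ if $\cY^+$ is covered by charts over which it is resolved.
\end{definition}

\subsection{}\label{subsec:gauge}
Suppose that $L$ is resolved. Lifting the summands in (ii) shows that $M^\natural$ is finite projective, and that the pairs $(M,M^\natural)$ and $(M^\natural,M')$ decompose as in \eqref{subsec:rees}, with $j\in\{0,1\}$ and $j\in\{-1,0\}$ respectively.

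A finite projective $A$-module $P$ equals $P[1/p]\cap(P\otimes\widetilde A)$. It follows that, under (i), the formation of $M$ and $M'$ commutes with base change to $p$-torsion free perfectoid $S$-algebras. Under (i) and (ii), so does that of $M^\natural$. Both conditions are therefore stable under such base change.

Consider the complex of vector bundles in degrees $0$ and $1$,
\begin{equation}\label{eq:gauge}
\cM(L)=\bigl[\cR(M,M^\natural)\oplus\cR(M^\natural,M')\longrightarrow\cR(M^\natural,M^\natural)\bigr],
\end{equation}
whose differential is the difference of the inclusions. Its restrictions to $\{t\neq0\}$ and $\{u\ne0\}$ are $M$ and $M'$. So $\varphi:\varphi^*M'\xrightarrow{\sim}M$ makes it an $F$-gauge. It satisfies the hypotheses of (S1), with
\[
\cN(L)\coloneqq\gr^{-1}_{\mathrm{Hdg}}\cM(L)=M^\natural/M'.
\]
For $L\subset W_p$ this is a projective $S$-module of rank $d_+$, and it is a lattice in $\gr^{-1}W\otimes S[1/p]$.

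If $M^\natural=M+M'$, then the differential is surjective with kernel $\cR(M,M')$. In particular $\cM(E_{\Z_p})=\cE_S$. The construction commutes with direct sums, and is functorial for the maps of lattices induced by $e$ and by quasi-homomorphisms of abelian schemes. So $\cM(L)$ is a summand of $\cE_S$ up to isogeny, and $\Gamma(\cM(L))(C)$ is a subgroup of $\Gamma(\cE)(C)[1/p]$ for discrete $p$-nilpotent $C$.

\begin{proposition}\label{prop:resolve}
Let $L\subset W_p$ be a lattice.
\begin{enumerate}
\item $L$ is resolved over $O$ at every arc.
\item $L$ is resolved on a modification of $\cY$ that is an isomorphism away from $p$.
\item If $L$ is the \'etale realization of a vector bundle $F$-gauge $\mathcal V$ on the $p$-completion of $\cY$, then $L$ is resolved on $\cY$, and $\cM(L)$ is the pullback of $\mathcal V$.
\end{enumerate}
\end{proposition}

The proof needs a lemma. The \textbf{saturation} in $P$ of a submodule of $P[1/p]$ or $P[1/\varpi]$ is its intersection with $P$.

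\begin{lemma}\label{lem:flatten}
Let $\Spec R$ be a chart, and let $P$ be a finite projective module over $S$ (resp.\ $S^\flat$). Let $P_1$ be a direct summand of $P[1/p]$ (resp.\ $P[1/\varpi]$) of constant rank $r$. There is a modification $\cY'\to\cY$, an isomorphism away from $p$, such that the preimage of $\Spec R$ in $\cY'^+$ is covered by charts over which the saturation of $P_1$ is a direct summand.
\end{lemma}
\begin{proof}
Adding a complement, we may assume that $P$ is free. Consider first the case of $S$. Let $\pi$ be a projector onto $P_1$, and choose $N$ so that $\pi_1=p^N\wedge^r\pi$ has entries in $S$. The ideal $J$ generated by these entries contains the trace $p^N$.

Suppose that $J$ becomes principal, with generator $g$, over the completion $S'$ of a chart of a modification. The entries of $\pi_1/g$ generate the unit ideal, and its $2\times2$ minors vanish. So its image is a rank one direct summand extending $\wedge^rP_1$. It satisfies the Pl\"ucker equations because $S'$ is $p$-torsion free. Hence $P_1$ extends to a direct summand, which must be its saturation. The same argument works over $S^\flat$, with $\varpi$ in place of $p$.

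It remains to make $J$ locally principal. In the first case, we can change its generators modulo $p^N$, so $J$ comes from a finitely generated ideal $J_0\subset R$ containing $p^N$. In the second case, after applying a power of $\varphi^{-1}$ we may assume that $\varpi^{1/p}\in J$. Under $S^\flat/\varpi=R/p$, the ideal $J$ then corresponds to a finitely generated ideal $J_0\subset R$ containing $p^{1/p}$. If $J_0$ becomes principal, then $J$ becomes $(g,\varpi)$ for some $g$. This ideal equals $(g)$, because it contains $\varpi^{1/p}$ and $\varpi$ is topologically nilpotent.

In both cases $J_0$ comes from an open subset of a Galois finite cover $\cY_1$. Extend it to an ideal sheaf on $\cY_1$ containing a power of $p$. Blow up the product of its Galois conjugates, normalize, and take the quotient by the Galois group. This gives $\cY'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:resolve}]
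After scaling, $L\subset E_{\Z_p}$. Put $L'=E_{\Z_p}\cap\ker e$. Since $e$ preserves $M_E[1/p]$, the module $M(L)$ is a direct summand of $M(L\oplus L')$. Choose a chain
\[
E_{\Z_p}=\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_m=L\oplus L',\qquad p\Lambda_i\subset\Lambda_{i+1}.
\]
Suppose that $\Lambda_i$ satisfies (i), as $\Lambda_0$ does. Then $M(\Lambda_{i+1})/pM(\Lambda_i)$ is the saturation, in the projective $S^\flat$-module $M(\Lambda_i)/p$, of the summand $(\Lambda_{i+1}/p\Lambda_i)\otimes S^\flat[1/\varpi]$. If this saturation is a direct summand, then $\Lambda_{i+1}$ satisfies (i). Once $L$ satisfies (i), the two submodules in (ii) are the saturations of the summands $e(M_E^\natural/M_E)[1/p]$ and $e(M_E^\natural/M'_E)[1/p]$. These have constant rank $d_+$, as one sees at arcs.

So it suffices to turn finitely many saturations, one after another, into direct summands. Over the valuation rings $O$ and $O^\flat$ this is automatic, which gives (1). Lemma~\ref{lem:flatten}, applied to a finite cover by charts, gives (2).

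For (3), write $\mathcal V_S=\cR(P,P')$ with $P\otimes\widetilde A=L\otimes\widetilde A$. By (S3) and Lemma~\ref{lem:detect}, we have $P\subset M_E$, and $p^NeM_E\subset P$ for large $N$. So $P[1/p]=eM_E[1/p]$, which gives $P=M(L)$ and $P'=M'(L)$. The decomposition in \eqref{subsec:rees} now shows that $M^\natural=P+P'$ and that (ii) holds.
\end{proof}

\subsection{}\label{subsec:sets}
We can now prescribe how the cycles meet arcs. Let $x$ be an arc of residue characteristic $p$, and let $L\subset W(\mathbb A_f)$ be a $K$-stable lattice. Write $\cM_x(L)$ and $\cN_x(L)$ for the objects over $O$ attached to $L_p$. Put
\[
\bZ_x(L,a)=\bigl\{f\in V(x):\ f_\ell\in L_\ell\text{ for all }\ell\ne p,\quad f_\syn\in\Gamma(\cM_x(L))(O/a)\bigr\}.
\]
A coset $c=\mu+U$ of genus $n$ determines a $K$-stable lattice in $W^n\oplus\Q$, namely
\[
c^\sharp=\{(w,\lambda):\ \lambda\in\widehat\Z,\ w-\lambda\mu\in U\}.
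\]
We put $\bZ_x(c,a)=\{f:(f,1)\in\bZ_x(c^\sharp,a)\}$. For $\mu=0$ this is $\bZ_x(U,a)$. To say that the group scheme $\cG$ preserves $c_p$ means that $c_p^\sharp$ is a representation of $\cG$.

\begin{lemma}\label{lem:sets}
\begin{enumerate}
\item Let $f\in\bZ_x(L,a)$, and let $b\in\mx$ divide $a$. If $\ob(f_\syn)\in\cN_x(L)\otimes aO/abO$ vanishes, then $f\in\bZ_x(L,ab)$.
\item If $\bZ_x(c,a)\neq\emptyset$, then $\cN_x(U)\to\cN_x(c^\sharp)$ is an isomorphism.
\item $\bZ_x(c_1\times c_2,a)=\bZ_x(c_1,a)\times\bZ_x(c_2,a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:ob}, the section lifts to $\Gamma(\cM_x(L))(O/ab)$. By the injectivity in \eqref{eq:ob} for $\cE$, this lift is the realization of $f$ over $O/ab$.

(2) By \eqref{eq:M}, $M^?(U)$ is the kernel of $\lambda:M^?(c^\sharp)\to M^?(\Z_p)=A$. If $f\in\bZ_x(c,a)$, the restriction of $(f,1)_\syn$ to $k$ gives an element of $M(c^\sharp)\otimes_A\mathbb W(k)$ with $\lambda=1$. Since $A$ is local, $\lambda$ is surjective on $M(c^\sharp)$. It is then also surjective on $M'(c^\sharp)$ and $M^\natural(c^\sharp)$, and the snake lemma gives (2).

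(3) The inclusion from left to right follows from functoriality. For the converse, suppose that the right side is nonempty. We have $(c_1\times c_2)^\sharp=c_1^\sharp\times_{\widehat\Z}c_2^\sharp$. By \eqref{eq:M}, each term of $\cM_x((c_1\times c_2)^\sharp)$ is the fiber product of the corresponding terms for $c_1^\sharp$ and $c_2^\sharp$ over the term for $\Z_p$. The three Rees modules in \eqref{eq:gauge} have degree zero parts $M$, $M'$ and $M^\natural$, and $\cR(A,A)$ is generated in degree zero. So, by the proof of (2), the maps $\cM_x(c_i^\sharp)\to\cM(\Z_p)\simeq\cO$ are termwise surjective. Hence
\[
\cM_x((c_1\times c_2)^\sharp)\simeq\cM_x(c_1^\sharp)\times_{\cO}\cM_x(c_2^\sharp)
\]
is a homotopy fiber product. Now take sections over $O/a$.
\end{proof}

\section{Special cycles}\label{sec:cycles}

We use the terminology of the appendix. A \textbf{virtual cycle} is a finite unramified scheme $Z$ with a vector bundle $\cN$, such that the reduced normal cone of $Z$ admits a finite $\mathbb G_m$-equivariant map to $\cN$.

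\begin{definition}\label{def:represent}
Let $c=\mu+U$ have genus $n$. A virtual cycle $(Z,\cN)$ over a finite cover $\cY_1$ of $\cY_0$ \textbf{represents} $(T,c)$ if the following conditions hold.
\begin{enumerate}[label=(\roman*)]
\item $Z$ is a closed subscheme of $\underline{\Hom}(\cA,\cB^n)$, for some $\cB$ in the given isogeny class.
\item $\cN$ comes from a vector bundle on $\cY_1$ that extends $\gr^{-1}W^n$ and has fiber $\cN_x(U)$ at every arc $x$.
\item For every arc $x$ and every $a$, the points of $Z$ over $x_a$ are the elements of $\bZ_x(c,a)$ with Gram matrix $T$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:represent}
Suppose that $U$ and $c^\sharp$ are resolved on $\cY$ at every prime. Then, for every $T$, the pair $(T,c)$ is represented by a virtual cycle. Its generic fiber is the scheme of homomorphisms $\cA\to\cB^n$ that lie in $c$ and have Gram matrix $T$.
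\end{theorem}

\begin{proof}
We work with the embedding of $W^n\oplus\Q$ from \eqref{subsec:real}, and use $E$ and $e$ for the objects attached to it. Put $L=c^\sharp$. After an isogeny of $\cB$, we have $L\subset E_{\widehat\Z}$. Let $\Pi$ be a finite set of primes outside which $L_p=eE_{\Z_p}$.

Let $H=H(T)$ be the scheme of Lemma~\ref{lem:gram}. Adjoining the identity of $\cA$ makes it an open and closed subscheme of $\underline{\Hom}(\cA,\cB^n\times\cA)$. Write $f$ for the universal homomorphism over it.

\smallskip\noindent\emph{Step 1: The bundle.}
At arcs of residue characteristic outside $\Pi$, the projector $e$ is an endomorphism of $\cE_x$, and $\cM_x(L)=e\cE_x$. By normality, $e_\dR$ therefore preserves $\cN_E$ over $\cY_0[1/\Pi]$. By the Beauville--Laszlo theorem, the bundle $e_\dR\cN_E$ glues with the lattices $\cN(L)$ on the completed charts at the primes of $\Pi$. The result is a vector bundle $\cN$ on $\cY^+$, with fiber $\cN_x(L)$ at each arc, and it descends to a finite cover. The same construction applies to $U$.

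\smallskip\noindent\emph{Step 2: The formal cycle.}
Fix $p\in\Pi$, and a chart $\Spec R$ over which $L$ is resolved, lying over an affine open $\Spec R_0\subset\cY_0$. Let $\Spec P_0$ be the part of $H$ over $R_0$. Form the animated rings
\[
P=P_0\otimes^{\LL}_{R_0}R,\qquad\widehat P=P\otimes^\LL_RS.
\]
Since $P_0$ is a finite module over a Noetherian ring, $\widehat P$ is almost perfect over $S$. It is therefore the $p$-completion of $P$.

Choose $N$ such that $\beta=p^Ne$ carries $E_{\Z_p}$ into $L_p$. It induces $\beta:\cE_S\to\cM=\cM(L)$. Consider the derived fiber product
\[
\widehat Z=\Spf\widehat P\times_{\beta(f_\syn),\,\Gamma(\cM),\,p^N}\Gamma(\cM).
\]
Equivalently, $\widehat Z$ is the zero locus of the image of $\beta(f_\syn)$ in $\Gamma(\cM/p^N)$. By (S1), it is a finitely presented closed derived formal subscheme of $\Spf\widehat P$. So $\widehat Z=\Spf\widehat Q$, where $\widehat Q$ is almost perfect as a $\widehat P$-module.

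The cotangent complexes of $\widehat Q$ over $\widehat P$ and over $S$ are almost perfect, hence $p$-complete, and so they agree with the formal ones. In particular,
\[
\LL_{\widehat Q/\widehat P}\simeq\widehat Q\otimes_S\mathrm{cofib}\bigl(\cN^\vee\xrightarrow{p^N}\cN^\vee\bigr)[1].
\]
This vanishes after inverting $p$. Therefore $\widehat Q[1/p]$ is the direct factor of $\widehat P[1/p]$ cut out by an idempotent.

I claim that this idempotent is the image of the idempotent $\varepsilon\in P_0[1/p]$ defining the open and closed locus $\{f_p\in L_p\}$. The ring $\pi_0\widehat P[1/p]$ is finite over the Banach algebra $S[1/p]$. So each of its maximal ideals comes from a point $\widehat P\to O_C$, with $C$ a complete algebraically closed extension of $\Q_p$, and it suffices to test at such points. By \eqref{eq:gauge}, $H^0(O_C^\syn,\cM)=M(L)^{\varphi=1}$. By \eqref{eq:M}, the section $\beta(f_\syn)$ is divisible by $p^N$ in this group exactly when $ef_p\in L_p$. Since $ef_p=f_p$, the claim follows.

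Let $m\in\Gamma(\cM)(\widehat Q)$ be the tautological section, so that $p^Nm=\beta(f_\syn)$. Its derivative $\cN^\vee[1]\to\LL_{\widehat Q/S}$ is an element
\[
\hat o\in\cN\otimes\pi_1\LL_{\widehat Q/S},
\]
the universal obstruction to lifting $m$. By (S2), the derivative of $f_\syn$ is the image of the universal Grothendieck--Messing obstruction $\ob(f)\in\cN_E\otimes\pi_1\LL_{P_0/R_0}$. Differentiating $p^Nm=\beta(f_\syn)$ gives
\begin{equation}\label{eq:compat}
\hat o=e_\dR\ob(f)\quad\text{after inverting }p.
\end{equation}

\smallskip\noindent\emph{Step 3: Algebraization.}
Derived Beauville--Laszlo gluing (\cite[Proposition 5.6]{Bha16}, \cite[\S5]{Mad}) gives an animated $P$-algebra $Q$ with $Q\otimes^\LL_P\widehat P=\widehat Q$ and $Q[1/p]=\varepsilon P[1/p]$.

A $p$-power torsion $R$-module is unchanged by tensoring with $S$. So a discrete $R$-module that vanishes over both $S$ and $R[1/p]$ is zero. It follows first that $\pi_0P\to\pi_0Q$ is surjective. Next, the fiber of $P\to Q$ is connective, and its $\pi_0$ is finitely generated after both base changes. Applying the same observation to its quotient by a large finitely generated submodule shows that it is finitely generated.

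Thus $\Spec\pi_0Q$ is a finitely presented closed subscheme of $H\times_{\cY_0}\Spec R$. The construction is compatible with shrinking the chart, so these subschemes glue to $Z^{(p)}\subset H\times_{\cY_0}\cY^+$. Put
\[
Z^+=\bigcap_{p\in\Pi}Z^{(p)}.
\]
It descends to a closed subscheme $Z$ of $H\times_{\cY_0}\cY_1$, for some finite cover $\cY_1$, and it has the stated generic fiber.

We check condition (iii) of Definition~\ref{def:represent} at an arc $x$ of residue characteristic $p$. By construction, the points of $Z$ over $x_a$ are the $f\in H(x_a)$ with $f_\ell\in L_\ell$ for $\ell\ne p$ and $ef_\syn\in\Gamma(\cM_x(L))(O/a)$. (Outside $\Pi$ these conditions are automatic.) By Lemma~\ref{lem:special}, $ef_\syn=f_\syn$. Conversely, every element of $\bZ_x(L,a)$ is an honest homomorphism over $O/a$, by (S2) and the inclusion $L\subset E_{\widehat\Z}$. This proves (iii).

The obstruction also algebraizes. Since $\pi_0Q$ is unramified over $R$, the formation of $\Omega=\cN\otimes\pi_1\LL_{Q/R}$ commutes with base change. Tensor $\Omega$ with the exact sequence
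\[
0\to R\to S\oplus R[1/p]\to S[1/p]\to0.
\]
Invert the other primes of $\Pi$, so that $e_\dR\ob(f)$ lies in $\Omega[1/p]$. Right exactness and \eqref{eq:compat} then give an element $o\in\Omega$ that induces $\hat o$ over $S$ and $e_\dR\ob(f)$ over $R[1/p]$. We do not claim that $o$ is unique.

The element $o$ gives a map from $\cN^\vee$ to the conormal sheaf of $Z^+$ over this chart. Away from $\Pi$ we use $e_\dR\ob(f)$ itself. After enlarging $\cY_1$, we obtain such maps on the members of a finite open cover of $Z$. They define local $\mathbb G_m$-equivariant morphisms
\[
j:C_{Z/\cY_1}\to\cN.
\]

\smallskip\noindent\emph{Step 4: The normal cone.}
Let $\gamma$ be a $k$-point of the cone outside the zero section, for any prime $p$. \'Etale locally, $Z$ is a closed subscheme of $\cY_1$ with ideal $I$, and $\gamma$ gives a point on the exceptional divisor of the blow-up of $I$. Choose a $\overline\Z_p$-point of the blow-up through it that is not contained in the exceptional divisor. This gives an arc $x$ with $IO=(a)$, and for a suitable generator $a$ the point $\gamma$ is $y\mapsto y(x)/a\bmod\mx$.

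The arc determines a point $f\in Z(x_a)\subset\bZ_x(L,a)$. By construction, and by (S2) if $p\notin\Pi$,
\[
j(\gamma)=a^{-1}\ob(f_\syn)\bmod\mx,
\]
where $\ob(f_\syn)\in\cN_x(L)\otimes aO/a^2O$ is the obstruction \eqref{eq:ob} for $\cM_x(L)$. The right side does not involve the choice of $o$. So the local morphisms $j$ agree at closed points, and they glue on the reduced cone.

Suppose that $j(\gamma)=0$. Then $\ob(f_\syn)$ vanishes modulo $ab$ for some $b\in\mx$ dividing $a$. By Lemma~\ref{lem:sets}(1), $f$ lies in $\bZ_x(L,ab)$, and so it is a point of $Z$ over $x_{ab}$. This contradicts $IO=(a)$.

So the preimage of the zero section under $j$ is set-theoretically the zero section. An equivariant map of cones with this property is finite. Finally, by Lemma~\ref{lem:sets}(2), the bundles attached to $U$ and $L$ in Step 1 have the same restriction to $Z$. This gives condition (ii).
\end{proof}

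\section{Cycle classes}\label{sec:classes}

\subsection{}
Suppose that $(T,c)$ is represented over a finite cover $\cY_1$, which we may take to be Galois over $\cY$. Composition with an isogeny of $\cB$ is a closed immersion on the finite parts of the Hom scheme. So any two representing cycles lie, over a common cover, in the same finite unramified scheme. Their bundles agree by normality, since they agree at all arcs. By Proposition~\ref{prop:unique}, they have the same class.

Galois conjugates of a representing cycle again represent $(T,c)$. So the class is Galois invariant, and by \eqref{subsec:descent} it descends to a class
\[
\cC(T,c)\in\CHop^{nd_+}(\cY).
\]

\begin{proof}[Proof of Theorem~\ref{thmA}]
We work one component at a time. For $c\in\Sigma$, the lattices $U$ and $c^\sharp$ are of the form $eE_{\Z_p}$ for almost all $p$, and are then resolved. At a good prime, the canonical model carries an exact functor from representations of $\cG$ in which the center acts as it does on $W$ or trivially, to vector bundle $F$-gauges, compatible with \'etale realizations \cite{IKY1,MY}. So there the lattices are resolved by Proposition~\ref{prop:resolve}(3).

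At the finitely many remaining primes, apply Proposition~\ref{prop:resolve}(2) repeatedly. A resolved lattice stays resolved on further modifications, by \eqref{subsec:gauge}. This produces $\cS'$ and proves (6). By Theorem~\ref{thm:represent}, every $(T,c)$ with $c\in\Sigma$ is represented, with the expected generic fiber.

Let $g\in\GL_n(D)$. It acts on $\cB^n$ by a quasi-isogeny. By functoriality it carries $\bZ_x(c,a)$ onto $\bZ_x(gc,a)$, and $\cN_x(U)$ onto $\cN_x(gU)$. So it carries a cycle representing $(T,c)$ isomorphically onto one representing $(g\cdot T,gc)$. This proves (2).

Let $(Z_i,\cN_i)$ represent $(T_i,c_i)$ over a common cover. By Proposition~\ref{prop:product}, their fiber product is a virtual cycle with bundle $\cN_1\oplus\cN_2$, and its class is the product of the two classes. It is a finite disjoint union of the parts on which the Gram matrix is a given $T$. By Lemma~\ref{lem:sets}(3), such a part represents $(T,c_1\times c_2)$. This proves (3).

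The last two paragraphs also show that all $c\in\langle\Sigma\rangle$ are represented, with the expected generic fiber. Assertion (1) follows, since the virtual class of the generic fiber is given by \eqref{eq:segre}. Assertion (5) holds because the pullback of a representing cycle is a representing cycle.

For (4), let $c_i=\mu_i+U'$, and let $x$ be an arc whose residue characteristic $p$ has not been inverted. It suffices to show that
\begin{equation}\label{eq:add}
\bZ_x(c,a)=\bigsqcup_i\bZ_x(c_i,a),\qquad\cN_x(U')=\cN_x(U).
\end{equation}
Indeed, the cycles for the $c_i$ are then disjoint, and their union represents $(T,c)$. The $\ell$-adic conditions decompose as required, so only the condition at $p$ matters. There is nothing to check if $p\nmid N$.

Otherwise $p$ is good for all the $c_i$. The module $\Lambda=c_p^\sharp/U'_p$ is generated by the elements $(\mu_i,1)$, so $\cG$ acts trivially on it. By exactness,
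\[
\cM_x(c^\sharp)/\cM_x(U')=\Lambda\otimes\cO,
\]
and $\cM_x(c_i^\sharp)$ is the preimage of $\Z_p(\mu_i,1)\otimes\cO$. Now $H^0((O/a)^\syn,\Lambda\otimes\cO)=\Lambda$, and the elements of $\Lambda$ with last coordinate $1$ are the $(\mu_i,1)$. This gives the first equality in \eqref{eq:add}. The second holds because $\gr^{-1}_{\mathrm{Hdg}}\cO=0$.
\end{proof}

\begin{proposition}\label{prop:compare}
In case (a), let $\cS$ be the smooth canonical model. Suppose that, for every $p$ not inverted on $\cS$, the set $c_p$ is a $\cG$-stable lattice that is saturated in $E_{\Z_p}^n$. Then $\cC(T,c)\cap[\cS]$ is the class constructed in \cite{Mad}.
\end{proposition}
\begin{proof}
By \cite[\S6]{Mad}, the classical truncation of Madapusi's quasi-smooth cycle is the open and closed subscheme of $H(T)$ cut out by the $\ell$-adic conditions. Its obstruction bundle is the subbundle of $\cN_E^n$ extending $\gr^{-1}W^n$. The quotient $\cE^n_x/\cM_x(U)$ is a vector bundle $F$-gauge, so its sections over $O/a$ are torsion free. Hence a special homomorphism over $O/a$ is automatically a section of $\cM_x(U)$, and $\cN_x(U)$ is the fiber of that subbundle. So this cycle represents $(T,c)$, and its virtual class is given by \eqref{eq:segre}; see \cite{Kha}.
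\end{proof}

\begin{remark}
By (S3), $\cM_x(L)$ does not depend on the realization of $W$. The realization enters only through the rational structures $V(x)$. A recent preprint \cite{OAI} asserts that a Hodge class on an abelian variety with good reduction specializes to a single algebraic cycle in all realizations. Applied to the Hodge class comparing two realizations, this shows that $V(x)$ does not depend on the choice either. Nothing else in this paper uses that result.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $G=\GL_2\times_{\mathbb G_m}\GL_2$, and let $W=M_2(\Q)$ with the determinant form. Let $\mathcal X$ be the Deligne--Rapoport model over $\Z[1/N]$ of the open modular curve of level $\Gamma_1(N)\cap\Gamma_0(p)$. Here $N$ is prime to $p$ and large, so that there are at least two supersingular points. The canonical model is $\cS=\mathcal X\times\mathcal X$. The homomorphisms between the two elliptic curves that respect the level structures are described by a coset $c$. Those of degree one give the class $C(1,c)$ of the diagonal $\Delta$.

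Suppose that $\alpha\in\CHop^1(\cS)$ restricts to $[\Delta]$. Extend scalars to a number field, unramified at $p$, in which a chosen prime over $p$ splits the supersingular points. The fiber of $\mathcal X$ at this prime has two components $C_0,C_1$, crossing at the supersingular points. At a pair $(s,s')$ of such points, $\cS$ has the equations $xy=uv=p$, with $C_0\times C_0=\{x=u=0\}$.

Blowing up $C_0\times C_0$ gives a small resolution $\widetilde\cS$ near this fiber, with a line $l_{s,s'}$ over each $(s,s')$. Let $D_{ij}$ and $\widetilde\Delta$ be the strict transforms of $C_i\times C_j$ and of the diagonal. We have $D_{00}\cdot l_{s,s'}=-1$. The divisors of $x$, $u$ and $p$ then give
\[
D_{ij}\cdot l_{s,s'}=-(-1)^{i+j},
\]
which is independent of $(s,s')$. Near $(s,s)$, with the same coordinates on both factors, $\mathrm{div}(x-u)=\widetilde\Delta+D_{00}$. So $\widetilde\Delta\cdot l_{s,s}=1$, while $\widetilde\Delta\cdot l_{s,s'}=0$ for $s\ne s'$.

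Up to divisors over other primes, $\alpha\cap[\widetilde\cS]=\widetilde\Delta+\sum a_{ij}D_{ij}$. This must have degree zero on every $l_{s,s'}$, because these lines map to points of $\cS$. So $\widetilde\Delta\cdot l_{s,s'}$ is independent of $(s,s')$, a contradiction.
\end{proof}

\appendix
\section{Virtual classes and operational Chow rings}

Schemes here are of finite type over $\Z$, and Chow groups have rational coefficients. See \cite[Chapters 17 and 20]{Ful} for the foundations, and \cite{Vis} for normal cones of unramified morphisms.

\subsection{}
A \textbf{virtual cycle} of codimension $d$ over $\cY$ is a finite unramified map $\pi:Z\to\cY$, with a rank $d$ vector bundle $\cN$ on $Z$, such that there exists a finite $\mathbb G_m$-equivariant $Z$-morphism $j:(C_{Z/\cY})_{\mathrm{red}}\to\cN$.

For $V\to\cY$, the cone $C_{Z_V/V}$ is closed in the pullback of $C_{Z/\cY}$. So virtual cycles pull back to virtual cycles. For $V$ integral, set
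\begin{equation}\label{eq:segre}
[Z]\cap[V]=\pi_*0_{\cN}^!\,j_*[C_{Z_V/V}]=\pi_*\bigl\{c(\cN)\cap s(C_{Z_V/V})\bigr\}_{\dim V-d}.
\end{equation}
The first expression is a composite of specialization to the normal cone, proper pushforwards and a Gysin map. It therefore defines a class $[Z]\in\CHop^d(\cY)$, compatible with pullback.

The second expression is the formula of Fulton and Siebert (\cite[Example 4.1.8]{Ful}, \cite{Sie}). It remains valid for finite $j$, because $j$ extends to a finite map of projective completions that preserves $\cO(1)$. It shows that $[Z]$ does not depend on $j$.

\begin{proposition}\label{prop:product}
If $(Z_1,\cN_1)$ and $(Z_2,\cN_2)$ are virtual cycles, then so is $(Z_1\times_\cY Z_2,\cN_1\oplus\cN_2)$, and its class is $[Z_1]\cdot[Z_2]$.
\end{proposition}
\begin{proof}
The normal cone of the fiber product is closed in $C_{Z_1/\cY}\times_\cY C_{Z_2/\cY}$, which gives the first assertion. For the second, it suffices to evaluate on $[\cY]$ with $\cY$ integral. Let $\mathcal D_i\to\cY\times\mathbb A^1$ be the deformation to the normal cone of $Z_i$, with parameter $t_i$. Then $\mathcal D_1\times_\cY\mathcal D_2$ lies over $\mathbb A^2$. Apply the Gysin map for the origin to the closure of $\cY\times\mathbb G_m^2$.

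Restricting first to $t_1=0$ and then to $t_2=0$ gives the iterated specialization of $[\cY]$. Restricting first to $t_1=t_2$ gives a class that extends $[\cY\times\mathbb G_m]$. Specialization does not depend on the chosen extension, so the second route gives the normal cone of $Z_1\times_\cY Z_2$. Now push forward to $\cN_1\oplus\cN_2$ and intersect with the zero section.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $\cY$ be normal, integral and flat over $\Z$, and let $H\to\cY$ be finite and unramified. Let $Z_1,Z_2\subset H$ be closed subschemes that are virtual cycles for the same bundle on $\cY$. If they have the same points over $x_a$, for every arc $x$ and every $a$, then $[Z_1]=[Z_2]$.
\end{proposition}
\begin{proof}
\'Etale locally on $\cY$, the scheme $H$ is a disjoint union of closed subschemes. So $Z_i$ is given by finitely many ideals $I_{i\nu}\subset\cO_\cY$. By hypothesis, $I_{1\nu}$ and $I_{2\nu}$ generate the same ideal along every arc. In particular, if one of them is zero then so is the other.

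The product of the nonzero $I_{i\nu}$ is a globally defined ideal. Let $\cY'$ be its normalized blow-up. On $\cY'$ the nonzero ideals become invertible. The ratio of local generators of $I_{1\nu}$ and $I_{2\nu}$ has absolute value one along every arc on which these generators are nonzero. So it has neither zeros nor poles, and is a unit by normality. Thus $Z_1$ and $Z_2$ agree over $\cY'$. Pullback along a proper surjection is injective on rational operational Chow groups, so the classes agree over $\cY$.
\end{proof}

\subsection{}\label{subsec:descent}
Suppose that $\pi:\cY_1\to\cY$ is the quotient by a finite group. For every $V\to\cY$, pushforward identifies $\mathrm{CH}_*(V)$ with the coinvariants of $\mathrm{CH}_*(V\times_\cY\cY_1)$ \cite[Example 1.7.6]{Ful}. So an invariant class $\alpha_1\in\CHop^*(\cY_1)$ is the pullback of a unique class $\alpha$, given by $\alpha\cap\pi_*z=\pi_*(\alpha_1\cap z)$.

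Suppose finally that $\cY$ is regular and quasi-projective. By Riemann--Roch, every rational Chow class on $\cY$ has the form $\mathrm{ch}(\mathcal F)\cap[\cY]$ with $\mathcal F\in K_0(\cY)_\Q$. Operational classes commute with Chern classes. Hence $\alpha\mapsto\alpha\cap[\cY]$ is a ring homomorphism from $\CHop^*(\cY)$ to the Chow ring used in \cite{Mad}.

\end{document}
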